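\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\title{The Borsuk--Ulam theorem for free actions\\ of finite groups on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c calves, Guaschi and Laass determined which free actions of cyclic groups on closed surfaces have the Borsuk--Ulam property for maps to the plane. We extend their criterion to every finite group $G$, provided that the first mod $2$ Betti number of the quotient exceeds $(4\lceil\log_2|G|\rceil+2)^2$. For each $G$ this decides all but finitely many actions. No genus hypothesis is needed for a large class of solvable groups, which includes all nilpotent, supersolvable and metabelian groups. The main tool is a classification of free actions in the same explicit range, on orientable and non-orientable surfaces. We also decide the family of symmetric group actions that those authors left open.
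\end{abstract}

\section{Introduction}

Let a finite group $G$ act freely on a closed connected surface $M$. The action has the \emph{Borsuk--Ulam property} if every continuous map $M\to\R^2$ takes the same value at two distinct points of some orbit.

Write $N=M/G$, let $\theta\colon\pi_1N\to G$ be the monodromy, and put
\[
b(N)=\dim H_1(N;\F_2)=2-\chi(N).
\]
Let $\delta$ generate the torsion subgroup of $H_1(N;\Z)$. Thus $\delta=0$ if $N$ is orientable, and $\delta$ has order two otherwise. For a homomorphism $\lambda$ from $G$ to an abelian group, $\lambda(\delta)$ denotes the value of $\lambda\theta$ on $\delta$.

If $|G|\equiv2\pmod4$, there is exactly one surjection $\varepsilon\colon G\to\Z/2$, namely the sign of the regular representation. Consider the condition
\begin{equation}\tag{$\star$}
|G|\equiv2\pmod 4\qquad\text{and}\qquad\varepsilon(\delta)\neq0 .
\end{equation}

\subsection*{Previous results}

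For cyclic $G$, the Borsuk--Ulam property is equivalent to $(\star)$. This is due to Gon\c calves \cite{Go} for $|G|=2$, and to Gon\c calves, Guaschi and Laass \cite[Theorem 1.1]{GGL} in general. The latter authors ask which finite groups admit an action with the property. They also leave open a specific family of actions of symmetric groups \cite[\S5]{GGL}.

The property fails exactly when the covering $M\to N$ lifts to an embedding in $N\times\R^2$. Hansen \cite{Ha} translated this condition into a lifting problem for braid groups. When $N$ is \emph{orientable}, Petersen \cite{Pe} obtained such embeddings for solvable monodromy groups. Funar and Pagotto \cite[Theorem 1.1]{FP} obtained them for arbitrary monodromy, in genus above a non-explicit bound. Kolay's preprint \cite{Ko} states that they exist over every orientable surface, while \cite{FP} lists instances of this as open. Kolay also studies coverings of the Klein bottle. We use none of the embedding theorems of \cite{Pe,FP,Ko}.

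Every known action with the Borsuk--Ulam property has a non-orientable quotient. For general non-orientable quotients, I know of no earlier classification beyond the cyclic case. This is the case in which Theorem A is new, whether or not one grants the statement in \cite{Ko}.

\subsection*{New results}

Put
\[
\beta(G)=\bigl(4\lceil\log_2|G|\rceil+2\bigr)^2 .
\]

\begin{main}
Let a finite group $G$ act freely on a closed connected surface $M$. If $(\star)$ holds, the action has the Borsuk--Ulam property. The converse is true under any one of the following hypotheses.
\begin{enumerate}
\item[(a)] $G$ is arbitrary and $b(N)>\beta(G)$.
\item[(b)] $N$ is arbitrary and $G$ is solvable of $2$-length at most one. That is, $G$ has normal subgroups $K_1\le K_2$ such that $|K_1|$ and $[G:K_2]$ are odd and $K_2/K_1$ is a $2$-group.
\item[(c)] Either $G$ has no subgroup of index two, or some surjection $G\to\Z/2$ vanishes on $\delta$. In addition, $b(N)>\beta(F)$ for every non-abelian composition factor $F$ of $G$.
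\end{enumerate}
\end{main}

Part (b) covers all abelian, nilpotent, supersolvable and metabelian groups, and all groups whose order is not divisible by $4$. It contains the theorem of \cite{GGL}. The genus hypothesis in (c) is empty for solvable groups. We obtain the following answer to the question of \cite{GGL}, up to finitely many actions for each group.

\begin{corollary}
A finite group $G$ has infinitely many inequivalent free actions on closed connected surfaces with the Borsuk--Ulam property if and only if $|G|\equiv2\pmod4$. Suppose that $G$ is as in \textup{(b)}, or is solvable with $|G^{\rm ab}|\not\equiv2\pmod4$. Then $G$ has at least one such action if and only if $|G|\equiv2\pmod4$.
\end{corollary}

\begin{proof}
Suppose $|G|\equiv2\pmod4$. For large $k$, map $\langle c,u_i,v_i\mid c^2\prod_{i=1}^k[u_i,v_i]\rangle$ onto $G$ by sending $c$ to an involution, the $u_i$ to generators, and the $v_i$ to $1$. Then $(\star)$ holds.

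For the converses, apply Theorem A, noting that only finitely many actions have $b(N)\le\beta(G)$. If $|G^{\rm ab}|$ is odd, then $G$ has no subgroup of index two. If $4$ divides $|G^{\rm ab}|$, then the quotient of $G^{\rm ab}$ by the image of $\delta$ has even order. In both cases (c) applies when $G$ is solvable.
\end{proof}

Part (a) rests on an effective classification of free actions. Let $E$ be the image of
\[
(\theta,w_1)\colon\pi_1N\to G\times\{\pm1\},
\]
where $w_1$ is the orientation character, and let $w\colon E\to\{\pm1\}$ be the second projection. The twisted fundamental class of $N$ gives a class in $H_2(E;\Z^w)$, defined up to sign.

\begin{main}
Consider two free $G$-actions on closed connected surfaces whose quotients satisfy $b(N)=b(N')>\beta(G)$. They are equivariantly homeomorphic if and only if they have the same group $E$ and, up to sign, the same class in $H_2(E;\Z^w)$.
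\end{main}

For orientable quotients, Livingston \cite{Li} proved this after stabilisation. Dunfield and Thurston \cite[\S6]{DT} proved it in sufficiently large genus, by an argument that gives no bound. One step of their proof finds a handle with trivial monodromy in genus greater than $|G|$. Proposition \ref{handle} reduces this to $O(\log^2|G|)$.

Finally, we settle the example left open in \cite[\S5]{GGL}. Here $b(N)=3$, and for $n\ge4$ none of (a)--(c) applies.

\begin{main}
Let $N=\R P^2\#\mathbb T^2$, with $\pi_1N=\langle c,u,v\mid c^2[u,v]\rangle$, and let $n\ge2$. Define $\theta\colon\pi_1N\to S_n$ by $\theta(c)=(1,2)$ and $\theta(u)=\theta(v)=(1,n,\dots,2)$. The corresponding free $S_n$-action has the Borsuk--Ulam property if and only if $n\le3$.
\end{main}

I do not prove the criterion for all groups in all genera. For a group outside (b), the smallest being $S_4$, finitely many actions may remain undecided. The method cannot remove the genus hypothesis by itself, because every closed orientable surface of genus at least two has finite quotients of its fundamental group that kill no essential simple loop \cite[Theorem 1.2]{FP}.

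\section{Towers of coverings}

Call a finite covering $X\to N$ \emph{separable} if some continuous map $X\to\C$ is injective on every fibre. The total space need not be connected. A free action is separable if its quotient map is. This is the negation of the Borsuk--Ulam property. The use of towers in this problem goes back to Petersen \cite{Pe}.

\begin{lemma}\label{tower}
A composite of separable coverings of closed surfaces is separable. So is a finite disjoint union of separable coverings of one closed surface.
\end{lemma}

\begin{proof}
Let $f$ separate $q\colon X\to X'$, and let $f'$ separate $X'\to N$. By compactness there is $\eta>0$ such that $|f'(x)-f'(y)|\ge\eta$ for all distinct $x,y$ in a common fibre. Then $f'q+rf$ separates the composite whenever $r>0$ and $2r\max|f|<\eta$. For a disjoint union, translate the separating maps until their images are disjoint.
\end{proof}

\begin{lemma}[Hansen \cite{Ha}]\label{braid}
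A $d$-sheeted covering of a connected surface $N$ is separable if and only if its monodromy $\pi_1N\to S_d$ lifts to the braid group $B_d$.
\end{lemma}

\begin{proof}
A separating map defines a map from $N$ to the space of unordered $d$-point subsets of $\C$. The tautological covering pulls back to the given one, which gives a lift. Conversely, this configuration space is a $K(B_d,1)$, so any lift is induced by a map from $N$. The pulled-back covering is separable and has the given monodromy.
\end{proof}

In the rest of this section, all actions are free actions on closed connected surfaces.

\begin{lemma}\label{prime}
An action of $\Z/p$, with $p$ an odd prime, is separable. For an action of $\Z/2$ with class $x\in H^1(N;\F_2)$, separability is equivalent to $x(\delta)=0$, and also to $x^2=0$.
\end{lemma}

\begin{proof}
For any prime $p$, the map $H_1(N;\Z)\to\Z/p$ lifts to $\Z$ exactly when it kills $\delta$. This is automatic for odd $p$. If it lifts, then $M\to N$ is pulled back from the $p$-fold covering $S^1\to S^1$, and the resulting map $M\to S^1$ is injective on orbits.

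Conversely, suppose that $f$ separates an involution $t$. The map
\[
y\longmapsto\frac{f(y)-f(ty)}{|f(y)-f(ty)|}
\]
descends to a map $N\to S^1/\{\pm1\}$, which gives an integral lift of $x$.

Finally, $x^2$ is the mod $2$ reduction of the integral Bockstein of $x$. Reduction is injective on the torsion of $H^2(N;\Z)$, since this group is $\Z$ or $\Z/2$. So $x^2=0$ exactly when $x$ has an integral lift.
\end{proof}

\begin{lemma}\label{involution}
Let $G$ act on $M$, and let $t\in G$ be an involution.
\begin{enumerate}
\item[(i)] If $4$ divides $|G|$, the action of $\langle t\rangle$ is separable.
\item[(ii)] If $|G|\equiv2\pmod4$, the action of $\langle t\rangle$ is separable if and only if $\varepsilon(\delta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in H^1(M/\langle t\rangle;\F_2)$ be the class of the involution.

(i) A Sylow $2$-subgroup containing $t$ contains a subgroup $Q$ of order four with $t\in Q$. Since $Q$ is abelian, the non-trivial character $\langle t\rangle\to S^1$ extends to $Q$. The class $x^2$ is the mod $2$ Chern class of the associated complex line bundle, so it is pulled back from $M/Q$. The map $M/\langle t\rangle\to M/Q$ has degree two, so it induces zero on $H^2(\,\cdot\,;\F_2)$. Hence $x^2=0$.

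(ii) The class $x$ is the pull-back of $\varepsilon\theta$ under $M/\langle t\rangle\to N$. This covering has odd degree, so it induces an isomorphism on $H^2(\,\cdot\,;\F_2)$. Thus $x^2=0$ if and only if $(\varepsilon\theta)^2=0$. Apply Lemma \ref{prime} to both classes.
\end{proof}

A map that separates the $G$-action also separates the action of every subgroup. Part (ii) therefore proves that \emph{$(\star)$ implies the Borsuk--Ulam property}.

\begin{lemma}\label{pgroup}
Every action of a group of odd order is separable. So is every action of a $2$-group of order at least four.
\end{lemma}

\begin{proof}
A group of odd order is solvable \cite{FT}. Its quotient map is therefore a tower of cyclic coverings of odd prime degree, and Lemmas \ref{tower} and \ref{prime} apply.

Let $P$ be a $2$-group of order at least four. Then $|P^{\rm ab}|\ge4$, so some surjection $P\to\Z/2$ kills $\delta$. Let $P_1$ be its kernel. Choose normal subgroups $P=P_0>P_1>\dots>P_r=1$ of $P$ with successive indices two. The covering $M/P_1\to N$ is separable by Lemma \ref{prime}. For $i\ge1$, the covering $M/P_{i+1}\to M/P_i$ is separable by Lemma \ref{involution}(i), applied to the action of $P/P_{i+1}$ on $M/P_{i+1}$. Now use Lemma \ref{tower}.
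\end{proof}

\begin{proof}[Proof of Theorem A(b)]
Assume that $(\star)$ fails, and consider the tower
\[
M\to M/K_1\to M/K_2\to N.
\]
By Lemma \ref{pgroup}, all three coverings are separable, except possibly the middle one when $|K_2/K_1|=2$. In that case $|G|\equiv2\pmod4$, so $\varepsilon(\delta)=0$. Lemma \ref{involution}(ii), applied to the action of $G/K_1$ on $M/K_1$, shows that the middle covering is separable too. Lemma \ref{tower} finishes the proof.
\end{proof}

This covers every group whose order is not divisible by four: take $K_2=G$, and take $K_1$ to be $G$ or $\ker\varepsilon$.

\section{Trivial handles in polylogarithmic genus}

In this section surfaces are compact and connected, and carry a principal bundle with finite structure group. A \emph{trivial handle} is an embedded one-holed torus over which the bundle is trivial.

\begin{proposition}\label{handle}
Let $\Sigma$ be an orientable surface with one boundary component. Suppose that, for some integer $L\ge0$, its monodromy group has order at most $2^L$ and its genus is at least $(2L+1)^2$. Then $\Sigma$ contains a trivial handle.
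\end{proposition}

The idea is to remove handles one at a time, chosen so that the set of monodromies of non-separating arcs shrinks quickly. We need three lemmas.

\begin{lemma}\label{dual}
Let $X\to S$ be a principal bundle with $X$ orientable. Let $\alpha$ be a two-sided simple closed curve in the interior of $S$, with trivial monodromy. Suppose that $S\setminus\alpha$ is connected and has the same monodromy group as $S$. Then $\alpha$ is a non-separating curve in some trivial handle.
\end{lemma}

\begin{proof}
Replace $X$ by one of its components. The preimage of $S\setminus\alpha$ is then connected. Cut $S$ along $\alpha$ and cap the two new circles by discs $D_+$ and $D_-$. The covering extends over these discs and has connected total space.

A lift of $\alpha$ determines lifts of $D_+$ and $D_-$. Join their centres by a path and project it. After putting the projected path in general position, remove its double points one at a time by pushing a strand across an endpoint. This gives an embedded arc in the same homotopy class relative to the endpoints. After an isotopy, the arc meets each of $D_\pm$ in a radius, and the outer ends of these radii correspond under the regluing.

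Regluing gives a simple closed curve $\gamma\subset S$ that crosses $\alpha$ once and has a closed lift. Its monodromy is trivial, since the covering is regular. It is two-sided, since $X$ is orientable. A regular neighbourhood of $\alpha\cup\gamma$ is the required handle.
\end{proof}

A \emph{piece} is an oriented surface $\Sigma$ of positive genus with one boundary component, together with an oriented interval $I\subset\partial\Sigma$. Trivialise the bundle over $I$ and use $I$ as a base point. Write $\theta$ for the monodromy and $H(\Sigma)$ for its image.

An \emph{admissible arc} is a properly embedded non-separating arc with both ends in the interior of $I$, oriented from its left end to its right end. Put
\[
A(\Sigma)=\{\theta(\alpha):\alpha\text{ is admissible}\}\subset H(\Sigma).
\]
This set is non-empty and generates $H(\Sigma)$. Indeed, present $\Sigma$ as a disc with bands. The core of each band extends to an admissible arc, and these arcs generate $\pi_1(\Sigma,I)$.

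\begin{lemma}\label{cut}
Let $(\Sigma,I)$ be a piece of genus $k\ge2$, let $\alpha$ be admissible, and put $a=\theta(\alpha)$. There is a piece $(\Sigma',I')$ of genus $k-1$, with $\Sigma'\subset\Sigma\setminus\alpha$ and with $\Sigma'\cap\partial\Sigma=I'\subset I$ lying to the right of both ends of $\alpha$. It satisfies
\[
A(\Sigma')\subset A(\Sigma)\cap a^{-1}A(\Sigma).
\]
\end{lemma}

\begin{proof}
Choose $I'\subset I$ to the right of both ends of $\alpha$. Cutting $\Sigma$ along $\alpha$ gives a connected surface of genus $k-1$ with two boundary components. Cut again along an arc that joins these components and avoids $I'$. Pushing the boundary inwards, except along $I'$, gives $\Sigma'$.

Let $\alpha'$ be admissible in $\Sigma'$. Some closed curve $\gamma\subset\Sigma'$ crosses it exactly once, so $\alpha'$ is also admissible in $\Sigma$.

Now follow $\alpha$, then $I$ from the right end of $\alpha$ to the left end of $\alpha'$, and then $\alpha'$. Push the middle segment into the interior. The result is an embedded arc that crosses $\gamma$ once, so it is admissible. Its monodromy is $a\theta(\alpha')$.
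\end{proof}

The third lemma is a standard type of estimate in additive combinatorics; compare Olson \cite{Ol}. For a proper subset $Y$ of a finite group $H$, put
\[
\omega(Y)=\frac{|Y|}{|H|-|Y|}.
\]

\begin{lemma}\label{growth}
Let $A$ be a non-empty proper subset of $H$ that generates $H$. Then some $a\in A$ satisfies $\omega(A\cap a^{-1}A)\le\frac56\,\omega(A)$.
\end{lemma}

\begin{proof}
Put $\ell(g)=|gA\setminus A|=|A|-|A\cap g^{-1}A|$. Then $\ell(g^{-1})=\ell(g)$ and $\ell(gg')\le\ell(g)+\ell(g')$. Choose $a\in A$ with $\ell(a)$ maximal. We use the identity
\[
\sum_{g\in H}|gA\cap A|=|A|^2 .
\]

Suppose first that $|A|\le|H|/2$, and put $U=A\cup A^{-1}\cup\{1\}$. We claim that $|U^3|\ge2|A|$. This is clear if $U^2=H$. Otherwise $U^3\setminus U^2$ contains an element $y^{-1}x$ with $y\in U$ and $x\in U^2$. Then $xU$ and $yU$ are disjoint subsets of $U^3$, which proves the claim. By the identity, some $g\in U^3$ has $|gA\cap A|\le|A|/2$. Hence $3\ell(a)\ge\ell(g)\ge|A|/2$. So $|A\cap a^{-1}A|\le\frac56|A|$, which suffices.

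Suppose now that $|A|>|H|/2$. Then $AA=H$. Some $g\in H$ has $|gA\cap A|\le|A|^2/|H|$, so
\[
2\ell(a)\ge\ell(g)\ge\frac{|A|(|H|-|A|)}{|H|}\ge\frac{|H|-|A|}{2}.
\]
Therefore $|H|-|A\cap a^{-1}A|\ge\frac54(|H|-|A|)$, which again suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{handle}]
We use induction on $L$. The claim is clear if the monodromy group $H$ is trivial, and in particular if $L=0$. Suppose that $H\ne1$ and that $\Sigma$ has no trivial handle.

A proper subgroup of $H$ has order at most $2^{L-1}$. By induction, every subsurface with one boundary component and genus at least $(2L-1)^2$ therefore has monodromy group $H$. Note that
\[
(2L-1)^2=(2L+1)^2-8L\ge1 .
\]

We construct pieces $\Sigma=\Sigma_0\supset\Sigma_1\supset\dots\supset\Sigma_{8L}$, lowering the genus by one at each step. Suppose that $\Sigma_j$ is defined and $j<8L$.

We claim that $1\notin A(\Sigma_j)$. Suppose that an admissible arc $\alpha$ had trivial monodromy. Close it up along the base interval and push it into the interior. This gives a non-separating simple closed curve with trivial monodromy. Its complement contains the piece supplied by Lemma \ref{cut}, which has monodromy group $H$. Lemma \ref{dual} then gives a trivial handle, contrary to assumption.

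So $A(\Sigma_j)$ is a non-empty proper generating subset of $H$. Lemmas \ref{growth} and \ref{cut} give a piece $\Sigma_{j+1}$ with
\[
\omega(A(\Sigma_{j+1}))\le\tfrac56\,\omega(A(\Sigma_j)).
\]
On non-empty proper subsets of $H$, the function $\omega$ lies strictly between $1/|H|$ and $|H|$. It follows that $(6/5)^{8L}<|H|^2\le4^L$. This is impossible, because $(6/5)^8>4$.
\end{proof}

\section{Cancellation and classification}

A \emph{$G$-surface} is a closed connected surface with a principal $G$-bundle. If the surface is orientable, we also fix an orientation. An isomorphism of $G$-surfaces is a homeomorphism covered by a bundle isomorphism, required to preserve orientation in the oriented case.

The \emph{stabilisation} $N^+$ is the connected sum of $N$ with a torus carrying the trivial bundle. It is well defined up to isomorphism. If $T\subset N$ is a trivial handle, let $N/T$ be obtained by replacing $T$ with a disc and extending the bundle. Then $(N/T)^+\cong N$.

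\begin{proposition}\label{cancel}
Let $N$ and $N'$ be $G$-surfaces with $b(N)>\beta(G)$. If $N^+\cong N'^+$, then $N\cong N'$.
\end{proposition}

\begin{proof}
We may assume $G\neq1$. Put $h=(2\lceil\log_2|G|\rceil+1)^2$, so that $h\ge9$ and $b(N)>4h$.

Model the surface underlying $N^+$ as a sphere with $k$ summands arranged in cyclic order along the equator, and call this model $S$. In the orientable case the summands are tori, $k=b(N)/2+1$, and we put $m=h$. In the non-orientable case they are crosscaps, $k=b(N)+2$, and we put $m=2h+1$. In both cases $k\ge2m+1$.

For $i\in\Z/k$, let the \emph{block} $S_i$ be a neighbourhood of an equatorial arc containing the summands $i,\dots,i+m-1$. Blocks with no summand in common are disjoint. Each block contains an orientable subsurface of genus $h$ with one boundary component. By Proposition \ref{handle}, each block contains a trivial handle for any given $G$-bundle $\xi$ on $S$.

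\emph{Step 1. For trivial handles $T$ contained in blocks, the isomorphism class of $(S,\xi)/T$ does not depend on $T$.}

Suppose that $T$ and $T'$ lie in disjoint blocks. Then $(S,\xi)/T$ and $(S,\xi)/T'$ are isomorphic, because each is the stabilisation of the surface obtained by collapsing both handles. Since $k\ge2m+1$, the block $S_{i+m+1}$ is disjoint from both $S_i$ and $S_{i+1}$. Comparing with a trivial handle in $S_{i+m+1}$, we see that all trivial handles in $S_i$ or in $S_{i+1}$ give the same class. Letting $i$ vary proves the claim. Call the common class $d(\xi)$.

\emph{Step 2. The class $d(\xi)$ depends only on the isomorphism class of $(S,\xi)$.}

Isotopic homeomorphisms give isomorphic pull-backs. So it suffices to show that $d(\varphi^*\xi)=d(\xi)$ for all $\xi$ and all $\varphi$ in a generating set of the mapping class group. This way of using generators is in the spirit of Putman \cite{Pu}.

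In the orientable case, use the Lickorish twists, each of which is supported near at most two consecutive summands \cite[Chapter 4]{FM}. In the non-orientable case, the mapping class group is generated by the following elements (see \cite{St}):
\begin{itemize}
\item the twists about the curves through crosscaps $i$ and $i+1$, for $1\le i<k$;
\item the twist about the curve through the first four crosscaps;
\item one crosscap slide, supported near two consecutive crosscaps.
\end{itemize}
Since $k-4\ge m$, each generator $\varphi$ may be taken to be the identity on some block. A trivial handle $T$ for $\xi$ in that block is also trivial for $\varphi^*\xi$, and $\varphi$ induces an isomorphism $(S,\varphi^*\xi)/T\cong(S,\xi)/T$.

\emph{Step 3.} By the classification of surfaces, we can identify $N^+$ with $S$ so that the added handle lies in a block. Hence $d(N^+)$ is the class of $N$. Likewise $d(N'^+)$ is the class of $N'$. By Step 2 these classes agree.
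\end{proof}

We now recall the relevant bordism theory. Let $E$ be a finite group and let $w\colon E\to\{\pm1\}$ be a homomorphism. An \emph{$(E,w)$-manifold} is a manifold $N$ with a principal $E$-bundle $X\to N$ and an orientation of $X$, such that each $e\in E$ multiplies the orientation by $w(e)$. The composite of the monodromy with $w$ is then the orientation character of $N$. We call $N$ \emph{full} if $X$ is non-empty and connected.

The fundamental class identifies the bordism group of closed $(E,w)$-surfaces with $H_2(E;\Z^w)$. This standard fact follows from the Atiyah--Hirzebruch spectral sequence for twisted oriented bordism, because $\Omega_1^{SO}=\Omega_2^{SO}=0$. Inducing bundles from a subgroup corresponds to the map on homology given by the inclusion.

The next lemma is Livingston's argument \cite{Li}, as presented in \cite[\S6]{DT}, with twisted orientations.

\begin{lemma}\label{stable}
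Two bordant full closed $(E,w)$-surfaces $N$ and $N'$ have isomorphic iterated stabilisations as $E$-surfaces.
\end{lemma}

\begin{proof}
Let $W$ be a bordism between them. After discarding closed components and, if necessary, taking an interior connected sum, we may assume that $W$ is connected. Build $W$ from $N\times[0,1]$ by attaching $1$-handles and then $2$-handles. The middle surface is obtained from $N$ by attaching tubes. It is obtained from $N'$ in the same way.

Consider the attachment of one tube to a full surface. The meridian $\alpha$ of the tube bounds a disc in $W$, so it has trivial monodromy. Its complement in the new surface is connected and has monodromy group $E$. By Lemma \ref{dual}, $\alpha$ is a non-separating curve in a trivial handle. Collapsing this handle has the same effect as surgery on $\alpha$, which recovers the old surface. So the new surface is the stabilisation of the old one, and it is again full.

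The middle surface is therefore an iterated stabilisation of both $N$ and $N'$.
\end{proof}

Given a free $G$-action on $M$, take $E\le G\times\{\pm1\}$ as in the introduction. The connected $E$-covering of $N$ is orientable. Choosing an orientation makes $N$ a full $(E,w)$-surface, and the projection $E\to G$ recovers the bundle $M\to N$. The same projection makes any closed connected $(E,w)$-surface into a $G$-surface.

\begin{proposition}\label{classify}
Let $N$ and $N'$ be full closed $(E,w)$-surfaces with the same class in $H_2(E;\Z^w)$. Suppose that $b(N)>\beta(G)$ and $b(N)\ge b(N')$. Then, as a $G$-surface, $N$ is obtained from $N'$ by zero or more stabilisations.
\end{proposition}

\begin{proof}
By Lemma \ref{stable}, the $r$-fold stabilisation of $N$ is isomorphic to the $r'$-fold stabilisation of $N'$ for some $r,r'$. Since $b(N)+2r=b(N')+2r'$, we have $r'\ge r$. Apply Proposition \ref{cancel} $r$ times.
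\end{proof}

\begin{proof}[Proof of Theorem B]
An equivariant homeomorphism clearly preserves the invariants. Conversely, choose orientations so that the two classes agree, and apply Proposition \ref{classify} with $b(N)=b(N')$.
\end{proof}

\section{Proof of Theorem A(a) and (c)}

As in \cite{FP}, we use a classification theorem to replace the given action by a separable model. Our model is a connected sum of small surfaces, one for each Sylow subgroup.

\begin{proof}[Proof of (a)]
By (b), we may assume that $4$ divides $|G|$. We must show that the action is separable. Regard $N$ as a full $(E,w)$-surface, with class $\zeta\in H_2(E;\Z^w)$.

For each prime $p$ dividing $|G|$, choose a Sylow $p$-subgroup $P_p$ of $E$. Its image $\bar P_p$ is a Sylow $p$-subgroup of $G$. The indices $[E:P_p]$ have greatest common divisor one. Transfer to $P_p$ followed by inclusion is multiplication by $[E:P_p]$. Hence $\zeta$ is the sum of the images of some classes
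\[
\zeta_p\in H_2(P_p;\Z^w).
\]

Each $\zeta_p$ has a full representative: start with any non-empty representative, and join the components of its total space by free orbits of oriented tubes. Choose a full representative $N_p$ with $b(N_p)$ minimal.

The induced $G$-bundle on $N_p$ is a disjoint union of copies of a connected $\bar P_p$-covering. Since $|\bar P_2|\ge4$, it is separable for every $p$, by Lemmas \ref{pgroup} and \ref{tower}.

Next we bound $b(N_p)$. Suppose that this $G$-bundle had a trivial handle. Since the handle is orientable, its $P_p$-monodromy would lie in $\ker(E\to G)\cap\ker w=1$. Collapsing the handle would give a smaller full representative of $\zeta_p$. So there is no trivial handle.

Put $L_p=\lceil\log_2|\bar P_p|\rceil$. By Proposition \ref{handle}, $N_p$ contains no orientable subsurface of genus $(2L_p+1)^2$ with one boundary component. For odd $p$ the surface $N_p$ is orientable, because $w$ is trivial on $P_p$. Therefore
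\[
b(N_p)\le8L_p(L_p+1)\quad(p\text{ odd}),\qquad b(N_2)\le8L_2(L_2+1)+2 .
\]
Every integer $q\ge2$ satisfies $\lceil\log_2q\rceil\le\frac43\log_2q$. This is immediate for $q\ge8$, and is checked directly for $2\le q\le7$. With $L=\lceil\log_2|G|\rceil$, we get $\sum_pL_p\le4L/3$. Hence
\[
\sum_pb(N_p)\le\frac{128}{9}L^2+\frac{32}{3}L+2<16L^2+16L+4=\beta(G).
\]

Induce each $N_p$ to an $(E,w)$-surface. The new total space contains the original connected total space $X_p$ as a component. Join the $X_p$ in a chain by oriented tubes, and attach all the $E$-translates of these tubes. The quotient is a connected sum $N'$ of the $N_p$, and it represents $\zeta$. It is full, because the component containing the $X_p$ is preserved by every $P_p$, and these subgroups generate $E$.

We have $b(N')<\beta(G)<b(N)$. By Proposition \ref{classify}, the $G$-surface $N$ is a connected sum of the $N_p$ and of tori with trivial bundles. Its monodromy therefore factors through the free product of the groups $\pi_1N_p$. By Lemma \ref{braid}, the permutation monodromy on each free factor lifts to $B_{|G|}$. These lifts combine to a lift on the free product. By Lemma \ref{braid} again, $M\to N$ is separable.
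\end{proof}

\begin{proof}[Proof of (c)]
We show that the action is separable. Choose a chief series
\[
G=G_0>G_1>\dots>G_r=1.
\]
If $G$ has a subgroup of index two, choose $G_1$ to be the kernel of a surjection $G\to\Z/2$ that kills $\delta$. By Lemma \ref{tower}, it suffices to show that each action of $Q=G_i/G_{i+1}$ on $M/G_{i+1}$ is separable.

If $Q$ is abelian and $|Q|\ne2$, then $Q$ is a $p$-group and Lemma \ref{pgroup} applies.

Suppose that $|Q|=2$. If $4$ divides $|G/G_{i+1}|$, use Lemma \ref{involution}(i). Otherwise $|G/G_{i+1}|\equiv2\pmod4$. Then $G$ has a subgroup of index two, so $[G:G_1]=2$. Since $[G:G_i]$ is odd, we have $i=0$, and Lemma \ref{prime} applies.

Finally, suppose that $Q$ is a direct power of a non-abelian simple group $F$. Its quotient map is a tower of $F$-coverings. The base $N_*$ of each is a connected covering of $N$. Since $b(N)>\beta(F)$, we have $\chi(N)<0$, so $b(N_*)\ge b(N)>\beta(F)$. Also $|F|\not\equiv2\pmod4$, because $F$ has no subgroup of index two. Each step of the tower is therefore separable by (a).
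\end{proof}

\section{Proof of Theorem C}

Put $G=S_n$, $t=(1,2)$ and $g=(1,n,\dots,2)$. The class $\delta$ is represented by $c$, and $t$ is an odd permutation. So $(\star)$ holds for $n=2,3$. For $n\ge4$ we construct a lift to the braid group and apply Lemma \ref{braid}.

Let $B$ be the braid group whose strands are labelled by the elements of $G$. Products are read from left to right, and elements of $G$ permute the labels by right multiplication. Any labelled configuration may serve as the base point. Our commutator convention is $[u,v]=uvu^{-1}v^{-1}$.

We use two observations.

First, the substitutions $(u,v)\mapsto(uv^r,v)$ and $(u,v)\mapsto(u,vu^r)$ preserve $[u,v]$. For any $j$ coprime to $n$, they take the pair $(g,g)$ to $(g^j,g)$ and then to $(g^j,1)$. So it suffices to find, for one such $j$, braids $\tilde c,\tilde u,\tilde v$ with respective permutations $t,g^j,1$ such that
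\begin{equation}\label{relation}
\tilde c^{\,2}[\tilde u,\tilde v]=1 .
\end{equation}

Second, consider a disc and a fixed-point-free involution of the marked points inside it. Some braid supported in the disc induces this involution and has the full twist of the disc as its square. Indeed, a suitable conjugate of the half twist works, because the full twist is central in the braid group of the disc.

\subsection*{Even $n\ge4$}

Take $j=1$ and put $s=g^{n/2}$. The transpositions $t$ and $sts$ are disjoint. The involution $s$ normalises $K=\langle t,sts\rangle$ and does not belong to it. So right multiplication by $s$ pairs off the cosets $xK$. Let $Y$ be the union of one coset from each pair. Then $G=Y\sqcup Ys$, and both parts are invariant under right multiplication by $t$.

Place the points $z_y$, for $y\in Y$, inside a round disc $D$ in the open right half-plane, and put $z_{ys}=-z_y$. Let $R$ be the braid given by rotation through $\pi$. Its permutation is $s$. If $\Theta_\pm$ denotes the full twist of $\pm D$, then
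\[
R^{-1}\Theta_-R=\Theta_+ .
\]

The labelled configurations with $z_{xs}=-z_x$ for all $x$ form a connected space, namely the complement of finitely many complex hyperplanes in $\C^{|G|/2}$. This space contains a configuration with $z_{xg}=e^{2\pi i/n}z_x$ for all $x$: put the $\langle g\rangle$-orbits on distinct concentric circles. Transport the rotation through $2\pi/n$ back along a path in this space. This gives a braid $\rho$ with permutation $g$ and $\rho^{n/2}=R$.

Choose braids $U_\pm$ supported in $\pm D$ that induce $t$ on the points there and satisfy $U_\pm^2=\Theta_\pm$. Set
\[
\tilde c=U_+U_-^{-1},\qquad \tilde u=\Theta_-\rho,\qquad \tilde v=(\Theta_+\rho)^{n/2}R^{-1}.
\]
Their permutations are $t$, $g$ and $1$. Since $R$ commutes with $\rho$, we have $R^{-1}\tilde uR=\Theta_+\rho$. Hence $\tilde v\tilde u\tilde v^{-1}=\Theta_+\rho$, and so
\[
[\tilde u,\tilde v]=\Theta_-\Theta_+^{-1},\qquad \tilde c^{\,2}=\Theta_+\Theta_-^{-1}.
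\]
This proves \eqref{relation}.

\subsection*{Odd $n\ge5$}

Choose $j$ with $4j\equiv1\pmod n$. Then $g^j$ is an $n$-cycle whose fourth power sends $2$ to $1$. So $k=tg^j$ has two cycles, of lengths $4$ and $m=n-4$. Since $m$ is odd, $k$ has order $4m$.

Place the orbits of right multiplication by $k$ on distinct concentric circles, so that $z_{xk}=e^{2\pi i/(4m)}z_x$. Let $\rho$ be the rotation braid through $2\pi/(4m)$. Its permutation is $k$, and $\Theta=\rho^{4m}$ is the central full twist.

The next construction was suggested by the map from a torus to an annulus in \cite[\S4]{GGL}. On each circle, number the points consecutively modulo $4m$. Let $\eta_0$ be the product, over all circles, of the positive half twists along the disjoint circular arcs $[2i,2i+1]$. Define $\eta_1$ in the same way using the arcs $[2i+1,2i+2]$. Conjugation by $\rho$ interchanges $\eta_0$ and $\eta_1$. Hence $\mu=(\eta_0\eta_1^{-1})^m$ satisfies
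\[
\rho\mu\rho^{-1}=\mu^{-1}.
\]
In particular, $\mu$ commutes with $\rho^2$.

The permutation of $\eta_0\eta_1^{-1}$ moves even-numbered points two steps forwards and odd-numbered points two steps backwards. So $\mu$ has the same permutation as $\rho^{2m}$. Therefore $\tilde v=\mu\rho^{2m}$ is a pure braid, and
\[
\tilde v\rho\tilde v\rho^{-1}=\mu\rho^{2m}\mu^{-1}\rho^{2m}=\Theta .
\]

By the second observation, there is a braid $Z$ with permutation $t$ and $Z^2=\Theta^{-1}$. Set $\tilde c=Z\tilde v$ and $\tilde u=\tilde c^{-1}\rho$. Their permutations are $t$ and $g^j$. Finally,
\[
\tilde c^{\,2}[\tilde u,\tilde v]
=\tilde c\,\rho\tilde v\rho^{-1}\,\tilde c\,\tilde v^{-1}
=Z(\tilde v\rho\tilde v\rho^{-1})Z
=Z\Theta Z=1 .
\]
This proves \eqref{relation} and completes the proof of Theorem C. \qed

\end{document}
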